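# A Complete Characterisation of the Polarizability Tensors of Conducting Permeable Objects in Metal Detection

Claude

*Autonomous unpublished manuscript*

## Abstract

Metal detectors attempt to recognise a hidden object from the frequency dependence of its magnetic polarizability tensor. We determine, for the eddy current model, which responses can occur. For objects contained in a given region and with bounded permeability, the closure of the set of responses consists of all Stieltjes matrix functions lying between two magnetostatic tensors of the region. Every such function is approached by a single homogeneous, sufficiently conducting block, from which an arbitrarily small volume has been drilled. At finitely many frequencies, we characterise the attainable data, up to the boundary of the set, by two matrix inequalities and realise them exactly. The results hold for the rank 2 tensor, for generalised tensors of any finite order and for any finite set of coils. In particular, every object assembled from several metals has a homogeneous twin that a given detector cannot distinguish from it, even without noise. We also show that a coat of one metal can give any object the response of any other, to any accuracy on a band.

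*MSC: 35R30, 35B27, 35Q61, 30E05*

**Keywords:** Polarizability Tensors; Eddy Currents; Metal Detectors; Spectral Signature; Realisability

## 1 Introduction

Security screening and landmine clearance depend on telling a threat from harmless metallic clutter. The measurement available is the change that the object causes in a low frequency magnetic field. It is usually summarised by the magnetic polarizability tensor (MPT) as a function of frequency, known as the spectral signature, which is then compared with a dictionary [3, 15, 20]. It is therefore important to know what a signature implies about the object that produced it.

The passage from object to signature is well understood. Ammari, Chen, Chen, Garnier and Volkov [2] derived the leading term of the field perturbation, and Ledger and Lionheart reduced it to a rank 2 tensor [11] and introduced generalised MPTs (GMPTs) [12, 14]. Ledger, Lionheart and Amad [15] treated inhomogeneous objects. On the basis of computations, they proposed that the number of maxima in the imaginary part of the signature bounds the number of materials. Ledger and Lionheart [13] then expanded the signature in simple poles. These results give necessary conditions on a signature. They do not say whether the conditions are sufficient, or whether shape and composition impose further ones.

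Converse results are known in other settings. They include Foster's synthesis of circuits [6], the characterisation of network responses by Milton and Seppecher [16] and by Guevara Vasquez, Milton and Onofrei [8], and the closure of the set of diffusion functionals found by Camar-Eddine and Seppecher [4]. For induction, Parker [18] characterised the data of one-dimensional conductors at finitely many frequencies. For three-dimensional scatterers, Jelinek and Capek [9] compute bounds on polarizabilities and compare them with optimised designs, which leaves a gap between the two. We are not aware of a converse for three-dimensional eddy current responses.

The contributions of this paper are the following. Firstly, we prove that passivity and two magnetostatic bounds are the only constraints on the response of an object in a given region, and that homogeneous objects suffice to exhaust them. Secondly, we give an explicit test for data at finitely many frequencies, and realise exactly all data that pass it strictly. Thirdly, we show that any one non-magnetic metal can reproduce the signature of every non-magnetic object. Finally, we construct coats with a prescribed response. Superconducting or conducting layers have been combined with ferromagnetic ones to cancel the response to a uniform field [7, 21], whereas our coats treat any finite set of fields and any passive target.

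The proof turns a Foster circuit into a solid. Each pole is assigned a current pattern, and each pattern is carried by one closed wire that winds through the whole region. Approximating divergence-free fields by loops is a classical idea [19]. Here each pattern needs a single loop with a prescribed resistance, and all other currents in the metal must be suppressed.

Section 2 recalls the model and Section 3 states the main results. Sections 4, 5 and 6 contain the details of the proofs, and Section 7 gives two examples.

## 2 Characterisation of a Conducting Permeable Object

We use units in which $\mu_0=1$ and write $s=-\mathrm i\omega$, so that the eddy current equations away from the sources are
$$\nabla\times H=\sigma E,\qquad \nabla\times E=-s\mu H .$$
Let $\Omega\subset\mathbb R^3$ be a smooth domain whose closure is diffeomorphic to a closed ball. An *object in* $\Omega$ is a pair of bounded measurable functions $\sigma\ge0$, $\mu\ge1$, equal to $0$ and $1$ outside $\overline\Omega$, with $\sigma$ bounded away from zero on $\{\sigma>0\}$.

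Fix real background fields $H_0^1,\dots,H_0^n$ that are curl-free and divergence-free near $\overline\Omega$ and linearly independent on $\Omega$. Write $H_0^i=\nabla\times A_i$ there, and set $g_i=\nabla\times(\chi A_i)$, where $\chi$ is a smooth cut-off equal to $1$ near $\overline\Omega$. For a vector $c$, put $g_c=\sum c_ig_i$. We write $(u,v)_\mu=\int_{\mathbb R^3}\mu\,u\cdot v$, with norm $\|\cdot\|_\mu$, and $\|\cdot\|$ for the unweighted norm.

Let $V$ be the space of $K\in L^2(\mathbb R^3)^3$ whose curl is square integrable and vanishes where $\sigma=0$. Define
$$r(K,\varphi)=\int_{\{\sigma>0\}}\sigma^{-1}\,\nabla\times K\cdot\nabla\times\varphi ,$$
and put $r(K)=r(K,K)$ for real $K\in V$ and $r(K)=\infty$ for $K\notin V$. In the magnetic field formulation [1], the perturbation $K_i=H_i-H_0^i$ is the element of $V$ satisfying
$$(K_i+g_i,\varphi)_\mu+s^{-1}r(K_i,\varphi)=0\qquad\forall\varphi\in V. \tag{1}$$
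The *response* of the object is the $n\times n$ matrix
$$\mathcal M_{ij}(s)=\int(\mu-1)H_i\cdot H_0^j+\int\nabla\times K_i\cdot A_j=(K_i+g_i,g_j)_\mu-\int g_i\cdot g_j . \tag{2}$$

For $H_0^i=e_i$ and $A_i=\frac12e_i\times x$, $i=1,2,3$, this is the induced dipole moment, that is, the MPT of [11, 15]. For gradients of harmonic polynomials, it lists the multipole coefficients that make up the harmonic GMPTs [14]. For the fields of $n$ coils, it is the change in their mutual inductances.

Let $X_0$ be the space of curl-free fields in $L^2(\mathbb R^3)^3$, and $X_\Omega$ the space of those that are curl-free outside $\overline\Omega$. Both are closed. The exterior of $\Omega$ is simply connected, so extending a scalar potential into $\Omega$ gives $X_\Omega=X_0+L^2(\Omega)^3$.

Given $\mu_*\ge1$, let $(\cdot,\cdot)_*$ have weight $\mu_*$ in $\Omega$ and $1$ outside. Define real symmetric matrices by
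$$c\cdot\mathcal Tc=\min_{K\in X_0}\|K+g_c\|_*^2-\|g_c\|^2,\qquad c\cdot\mathcal Pc=\|g_c\|^2-\min_{K\in X_\Omega}\|K+g_c\|^2,\qquad \mathcal B=\mathcal T+\mathcal P. \tag{3}$$
Thus $\mathcal T$ is the magnetostatic response of $\Omega$ filled with permeability $\mu_*$, which for uniform fields is the Pólya–Szegő tensor. The matrix $-\mathcal P$ is the response of $\Omega$ filled with a perfect conductor. Since $g_c\perp X_0$ in the unweighted norm, $\mathcal T\ge0$, with $\mathcal T=0$ when $\mu_*=1$. Also $c\cdot\mathcal Pc\ge\int_\Omega|g_c|^2$, so $\mathcal P>0$. Matrix inequalities are meant in the sense of quadratic forms.

## 3 Main Results

A *drilled block* is a closed set $D\subset\overline\Omega$ with smooth boundary that is diffeomorphic to $\overline\Omega$. We fill it with one metal $(\sigma_*,\mu_*)$, surround it with free space, and write $\mathcal M[D]$ for its response. Throughout, $\Sigma$ is a compact subset of $\mathbb C\setminus(-\infty,0]$, for example a band of frequencies.

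### 3.1 The Response over a Band of Frequencies

Let $\mathcal S(\Omega,\mu_*)$ be the set of functions
$$\mathcal M(s)=\mathcal T-\int_{[0,\infty)}\frac{s}{s+\lambda}\,\mathrm d\rho(\lambda),\qquad \rho([0,\infty))\le\mathcal B, \tag{4}$$
where $\rho$ is a measure whose values are real symmetric positive semidefinite matrices. This set is closed under locally uniform convergence, by the weak compactness of bounded measures on $[0,\infty]$.

**Theorem 3.1.** *(i) Every object in $\Omega$ with $\mu\le\mu_*$ has its response in $\mathcal S(\Omega,\mu_*)$.*

*(ii) Given $\mathcal M\in\mathcal S(\Omega,\mu_*)$, $\Sigma$ and $\varepsilon>0$, there is $\sigma_0$ such that, for every $\sigma_*\ge\sigma_0$, some drilled block satisfies*
$$|\Omega\setminus D|<\varepsilon,\qquad \sup_{s\in\Sigma}|\mathcal M[D](s)-\mathcal M(s)|<\varepsilon .$$

*Hence $\mathcal S(\Omega,\mu_*)$ is the closure of the set of all responses, and also of the responses of homogeneous objects alone.*

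*Proof.* Part (i) is Lemma 4.1. For (ii), note that $s/(s+\lambda)$ is continuous on $\Sigma\times[0,\infty]$. Approximate $\rho$ by finitely many atoms in $(0,\infty)$ with the same total mass, multiply them by a factor slightly below $1$, and split each into matrices of rank one. This approximates $\mathcal M$ on $\Sigma$ by
$$\mathcal M_{\boldsymbol\lambda}(s)=\mathcal T-\sum_{k=1}^m v_kv_k^T\frac{s}{s+\lambda_k},\qquad v_k\in\mathbb R^n,\quad\lambda_k>0,\quad\sum_kv_kv_k^T<\mathcal B. \tag{5}$$
Theorem 4.8 realises (5) to any accuracy. ∎

### 3.2 The Response at Finitely Many Frequencies

Let $s_p=-\mathrm i\omega_p$, $p=1,\dots,N_\omega$, where the $\omega_p>0$ are distinct. Let $\mathcal M_p$ be complex symmetric matrices, which we call the *data*. Put $G_p=(\mathcal T-\mathcal M_p)/s_p$ and form the Hermitian block matrices
$$\Pi_0=\left[\frac{\overline G_p-G_q}{s_q-\bar s_p}\right]_{p,q},\qquad \Pi_1=\left[\frac{\overline{\mathcal M}_p-\mathcal M_q}{s_q-\bar s_p}\right]_{p,q},\qquad \Pi_2=\begin{bmatrix}\mathcal B&[G_q]_q\\ [\overline G_p]_p&\Pi_0\end{bmatrix}.$$

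**Theorem 3.2.** *(i) If the data come from an object in $\Omega$ with $\mu\le\mu_*$, then $\Pi_1\ge0$ and $\Pi_2\ge0$.*

*(ii) If $\Pi_1>0$ and $\Pi_2>0$, then for every sufficiently large $\sigma_*$ and every $\varepsilon>0$ there is a drilled block with $|\Omega\setminus D|<\varepsilon$ and*
$$\mathcal M[D](s_p)=\mathcal M_p,\qquad p=1,\dots,N_\omega .$$

*The data satisfying the strict inequalities are dense among those satisfying the weak ones.*

*Proof.* Part (i) is Lemma 5.1. For (ii), Lemma 5.2 gives a function (5) such that the map $\boldsymbol\lambda\mapsto(\mathcal M_{\boldsymbol\lambda}(s_p))_p$ takes some $\boldsymbol\lambda^0$ to the data and is a submersion there. On a suitable affine slice through $\boldsymbol\lambda^0$, it is a diffeomorphism onto a closed ball centred at the data. By Theorem 4.8, the map $\boldsymbol\lambda\mapsto(\mathcal M[D(\boldsymbol\lambda)](s_p))_p$ is continuous and can be made to differ from it by less than the radius of this ball. By Brouwer's fixed point theorem, it takes the value at the centre.

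Finally, $\Pi_1$ and $\Pi_2$ are real affine functions of the data, and strict data exist by Lemma 5.3. Convex combinations give the density. ∎

**Corollary 3.3.** *Consider an object whose closure lies in $\Omega$ and which consists of finitely many homogeneous Lipschitz parts, each with $\sigma>0$ and $1\le\mu\le\mu_*$. For any finite sets of frequencies and background fields, there is a homogeneous drilled block with exactly the same response.*

*Proof.* Combine Lemma 5.3 with Theorem 3.2(ii). ∎

### 3.3 Objects Made from a Prescribed Metal

For the rank 2 tensor, a large size can replace a large conductivity.

**Theorem 3.4.** *Take uniform background fields, $\mu_*=1$ and any $\sigma_*>0$. In each of the following cases, the conclusion holds for a drilled block in $\alpha\Omega$, for every sufficiently large $\alpha$.*

*(i) If $\mathcal M(s)=-\int s(s+\lambda)^{-1}\mathrm d\rho(\lambda)$ for any finite $\rho\ge0$ on $[0,\infty)$, the MPT of the block is within a prescribed $\varepsilon$ of $\mathcal M$ on $\Sigma$.*

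*(ii) If the data satisfy $\Pi_0>0$ and $\Pi_1>0$, the MPT of the block reproduces them exactly. This includes the data of every non-magnetic object made of finitely many homogeneous conducting Lipschitz parts.*

*Proof.* Here $\mathcal T=0$, and the tensor $\mathcal P$ of $\alpha\Omega$ is $\alpha^3\mathcal P$. For some $\alpha_0$ we have $\rho([0,\infty))\le\alpha_0^3\mathcal P$ in case (i), and $\Pi_2>0$ for $\alpha_0\Omega$ in case (ii). Choose (5) for $\alpha_0\Omega$ as in the preceding proofs.

The MPT of $\alpha D$ with conductivity $\sigma_*$ is $\alpha^3$ times that of $D$ with conductivity $\alpha^2\sigma_*$. We therefore apply Theorem 4.8 in $\Omega$, with the vectors $\alpha^{-3/2}v_k$ and the tolerance divided by $\alpha^3$. Its threshold $\sigma_0$ is the same for all $\alpha\ge\alpha_0$, so it applies once $\alpha^2\sigma_*\ge\sigma_0$. The proofs of Theorems 3.1 and 3.2 now give the result, and the last assertion follows from Lemma 5.3. ∎

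### 3.4 Coated Objects

**Theorem 3.5.** *Let an object be supported in a compact subset of $\Omega$, and let $\mathcal M\in\mathcal S(\Omega,\mu_1)$ for some $\mu_1\ge1$. For example, $\mathcal M$ may be zero or the response of any other object in $\Omega$. Given $\Sigma$ and $\varepsilon>0$, there is a homogeneous coat, lying in an arbitrarily thin layer beneath $\partial\Omega$, such that the response of the coated object is within $\varepsilon$ of $\mathcal M$ on $\Sigma$.*

*Proof.* Lemma 6.1 chooses the permeability of the coat and approximates $\mathcal M$ by a rational function. Lemma 6.2 realises that function. ∎

**Remark 3.6.** We do not claim that two different objects can agree exactly at all frequencies, nor do we describe the responses when both $\Omega$ and $\sigma_*$ are fixed. The theorems concern finitely many background fields, so they are consistent with the recovery of a support from complete data [5]. They are statements about the eddy current model, which neglects the capacitance of the narrow holes that we drill.

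## 4 Results for the Proof of Theorem 3.1

For a compact set $Z$, let $\mathcal J(Z)$ be the space of $L^2$ fields that are divergence-free in $\mathbb R^3$ and vanish outside $Z$. Such fields are orthogonal to the gradient of every smooth function.

### 4.1 Energy Formulation

**Lemma 4.1.** *The response of an object with $\mu\le\mu_*$ belongs to $\mathcal S(\Omega,\mu_*)$. For $s>0$ and $c\in\mathbb R^n$,*
$$c\cdot\mathcal M(s)c=\inf_K\left\{\|K+g_c\|_\mu^2+s^{-1}r(K)\right\}-\|g_c\|^2. \tag{6}$$

*Proof.* Equation (1) is the Euler–Lagrange equation of (6), and taking $\varphi=K$ in it identifies the minimum with (2).

The closed form $r$ defines a self-adjoint operator $\mathcal A\ge0$ on $\overline V$, for the inner product $(\cdot,\cdot)_\mu$, with kernel $X_0$. If $\hat g_i$ is the projection of $g_i$ on $\overline V$, then $K_i=-s(s+\mathcal A)^{-1}\hat g_i$. Let $\rho$ be the matrix spectral measure of the $\hat g_i$, restricted to $(0,\infty)$. Then (2) becomes
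$$\mathcal M(s)=\mathcal M^0-\int\frac{s}{s+\lambda}\,\mathrm d\rho,\qquad \mathcal M^\infty:=\mathcal M^0-\rho((0,\infty)),$$
where
$$c\cdot\mathcal M^0c=\min_{K\in X_0}\|K+g_c\|_\mu^2-\|g_c\|^2,\qquad c\cdot\mathcal M^\infty c=\min_{K\in\overline V}\|K+g_c\|_\mu^2-\|g_c\|^2. \tag{7}$$
Since $\mu\le\mu_*$, we have $\mathcal M^0\le\mathcal T$. Since $\overline V\subset X_\Omega$ and $\mu\ge1$, we have $\mathcal M^\infty\ge-\mathcal P$. Adding the atom $\mathcal T-\mathcal M^0$ at $\lambda=0$ gives (4). ∎

For the rank 2 tensor, this representation is essentially that of [13]. The next lemma is the standard consequence of Mosco convergence [17].

**Lemma 4.2.** *Let objects $(\sigma_j,\mu_j)$ have forms $r_j$ and responses $\mathcal M^j$. Suppose that the $\mu_j$ are uniformly bounded and converge in measure to $\mu$, and that a functional $r$ satisfies:*

*(a) $r(K)\le\liminf r_j(K_j)$ whenever $K_j\rightharpoonup K$ in $L^2$;*

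*(b) if $r(K)<\infty$, there are $K_j\to K$ in $L^2$ with $r_j(K_j)\to r(K)$.*

*Then $\mathcal M^j$ converges uniformly on $\Sigma$ to an analytic function whose values for $s>0$ are given by (6).*

*Proof.* Let $s>0$. Condition (b) bounds the upper limit of the minima by the infimum in (6). The minimisers $K_j$ are bounded, and along a weakly convergent subsequence $\sqrt{\mu_j}(K_j+g_c)\rightharpoonup\sqrt\mu(K+g_c)$. Together with (a), this gives the lower bound. By Lemma 4.1 the $\mathcal M^j$ are locally uniformly bounded, so Vitali's convergence theorem applies. ∎

### 4.2 Choice of the Current Patterns

Let $Q$ be the projection on the orthogonal complement of $X_0$ for $(\cdot,\cdot)_*$.

**Lemma 4.3.** *If $\sum_{k=1}^mv_kv_k^T<\mathcal B$, there are $t_1,\dots,t_m\in C_c^\infty(\Omega)^3$ with*
$$(Qt_k,Qt_l)_*=\delta_{kl},\qquad (Qt_k,g_i)_*=(v_k)_i .$$
*If the $v_k$ are multiplied by a common factor in $(0,1]$, the $t_k$ can be kept in a fixed bounded subset of a fixed finite-dimensional space.*

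*Proof.* The set $QC_c^\infty(\Omega)^3$ is infinite-dimensional and dense in $QX_\Omega$. The distance from $g_c$ to $X_\Omega$ does not depend on the weight in $\Omega$, because the optimal $K+g_c$ vanishes there. By (3) and Pythagoras' theorem, the projections of the $g_i$ on $QX_\Omega$ therefore have Gram matrix $\mathcal B$.

Choose a subspace $F\subset QC_c^\infty(\Omega)^3$, of finite dimension at least $n+m$, such that the projections $b_i$ of the $g_i$ on $F$ have Gram matrix $\mathcal B_F>\sum v_kv_k^T$. The fields $u_k=\sum_i(\mathcal B_F^{-1}v_k)_ib_i$ satisfy $(u_k,g_i)_*=(v_k)_i$. Their Gram matrix $\Gamma=[v_k\cdot\mathcal B_F^{-1}v_l]$ is at most the identity. Choose $u_k'\in F$, orthogonal to all the $b_i$, with Gram matrix $I-\Gamma$.

Now take $t_k$ with $Qt_k=u_k+u_k'$, using a fixed linear lifting of $F$ to $C_c^\infty(\Omega)^3$. The same $F$ serves for the rescaled vectors. ∎

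### 4.3 Construction of the Wires

Let $U\subset\Omega$ be a connected compact set containing the supports of the $t_k$.

**Lemma 4.4.** *There are constants $\eta,C_0>0$, depending only on $m$, $U$ and a bound for the $C^1$ norms of the $t_k$, with the following property. For all small $h$, there are smooth closed curves $\gamma_1,\dots,\gamma_m$ such that:*

*(a) their closed tubular neighbourhoods of radius $\eta h$ are embedded, disjoint and contained in $\Omega$, and their curvatures are at most $1/(2\eta h)$;*

*(b) their lengths satisfy $\ell_k\le C_0h^{-2}$;*

*(c) for every smooth field $\psi$, $\ h^2\oint_{\gamma_k}\psi\cdot\mathrm dl\to\int\nabla\times t_k\cdot\psi$ as $h\to0$.*

*Proof.* The closed cubes of the lattice $h\mathbb Z^3$ that meet $U$ have a connected union. Their edges form a connected graph with $O(h^{-3})$ vertices. For a lattice face $f$, with centre $x_f$ and coordinate normal $e_f$, put
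$$n_k(f)=\lfloor t_k(x_f)\cdot e_f/h\rfloor,\qquad z_k=\sum_fn_k(f)\,\partial f .$$
Then $z_k$ is an integer cycle on the graph. Each edge lies in two pairs of adjacent parallel faces, and the faces of a pair contribute with opposite signs. Hence the multiplicities in $z_k$ are bounded by an integer $N$ that depends only on the Lipschitz constants of the $t_k$. By Stokes' theorem,
$$h^2\oint_{z_k}\psi\cdot\mathrm dl=h^3\sum_f(t_k\cdot e_f)(\nabla\times\psi\cdot e_f)(x_f)+O(h)\longrightarrow\int t_k\cdot\nabla\times\psi . \tag{8}$$

Represent $z_k$ by directed strands along the edges, and add one strand in each direction along every edge of the graph. This leaves the line integrals unchanged. The resulting directed multigraph is connected, and as many strands enter each vertex as leave it. It therefore has an Euler circuit.

It remains to separate the strands. Surround each vertex by a cube of side $h$ centred on it. On the faces of these cubes, mark $m(N+2)$ interior points in a pattern invariant under lattice translations. Assign to each strand its own marked point on the face that it crosses. In each cube, the $m$ circuits then join some of the marked points in pairs.

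Only finitely many pairings are possible. For each, fix disjoint smooth arcs through the interior of the unit cube that join the paired points, and are straight and normal to the faces near their ends. Scaled by $h$, these arcs assemble into the curves $\gamma_k$. Properties (a) and (b) follow because there are finitely many patterns and $O(h^{-3})$ cubes.

The difference between $\gamma_k$ and its Euler circuit is a sum of $O(h^{-3})$ closed loops of length $O(h)$, one for each visit to a cube. Each contributes $O(h^2)$ to the line integral, so (c) follows from (8). ∎

For $0<a\le\eta h$, let $W_k(a)$ be the closed tube of radius $a$ about $\gamma_k$. Let $\pi(x)=\gamma_k(\theta(x))$ be the nearest point of $\gamma_k$, where $\theta\in\mathbb R/\ell_k\mathbb Z$ is arc length. For $J\in\mathcal J(W_k(a))$, define the flux and the resistance
$$I(J)=\ell_k^{-1}\int J\cdot\nabla\theta,\qquad R_k(a)=\min\{\|J\|^2:J\in\mathcal J(W_k(a)),\ I(J)=h^2\}.$$

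**Lemma 4.5.** *For smooth $\psi$ and $J\in\mathcal J(W_k(a))$,*
$$\int J\cdot\psi=I(J)\oint_{\gamma_k}\psi\cdot\mathrm dl+O(h)\|J\|. \tag{9}$$
*The function $R_k$ is continuous and strictly decreasing, and*
$$\frac{\ell_kh^4}{4\pi a^2}\le R_k(a)\le\frac{\ell_kh^4}{\pi a^2}. \tag{10}$$

*Proof.* By the curvature bound, $|\nabla\theta|\le2$. Apply the homotopy formula for one-forms to the maps $x\mapsto\pi(x)+\tau(x-\pi(x))$, $0\le\tau\le1$. On the tube, it gives
$$\psi=w(\theta)\nabla\theta+\nabla\Phi+O(a\|\nabla\times\psi\|_\infty),$$
where $w=\psi(\gamma_k)\cdot\gamma_k'$ and
$$\Phi(x)=\int_0^1\psi\big(\pi(x)+\tau(x-\pi(x))\big)\cdot(x-\pi(x))\,\mathrm d\tau .$$
The function $w$ is its mean plus the derivative of a periodic function. Since $J$ is orthogonal to gradients, (9) follows.

The tube has volume $\pi a^2\ell_k$, so the Cauchy–Schwarz inequality gives the lower bound in (10). For the upper bound, take $J=h^2\gamma_k'(\theta)/(\pi a^2)$ on the tube. In normal coordinates $(\theta,y)$ with a parallel frame, $(\gamma_k'\cdot\nabla\Phi)\,\mathrm dx=\partial_\theta\Phi\,\mathrm d\theta\,\mathrm dy$ for any $\Phi$. Hence $J\in\mathcal J(W_k(a))$ and $I(J)=h^2$.

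Transporting currents by a radial dilation of the tube preserves $I$, and changes norms by a factor that tends to $1$ with the dilation. This proves continuity.

The minimiser is unique, and is a multiple of the projection of $\nabla\theta$ on $\mathcal J(W_k(a))$. Inside the tube it is therefore curl-free and divergence-free, and so analytic. It cannot vanish on an open subset, so it is not admissible for a smaller tube. This proves strict monotonicity. ∎

Let $\Lambda\subset(0,\infty)^m$ be a compact box, let $\lambda_{\min}$ be the smallest coordinate occurring in it, and set
$$\sigma_0=\frac{4C_0}{\pi\eta^2\lambda_{\min}}. \tag{11}$$
Fix $\sigma_*\ge\sigma_0$. By Lemmas 4.4 and 4.5, for each $\boldsymbol\lambda\in\Lambda$ there are unique radii $a_k\le\eta h/2$, continuous in $\boldsymbol\lambda$, with
$$R_k(a_k)=\sigma_*\lambda_k .$$
Put $W^h(\boldsymbol\lambda)=\bigcup_kW_k(a_k)$. The *wired core* is the auxiliary object with $\sigma=\sigma_*$ on $W^h(\boldsymbol\lambda)$, $\sigma=0$ elsewhere, and $\mu=\mu_*$ throughout $\Omega$.

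**Lemma 4.6.** *As $h\to0$, the response of the wired core converges to $\mathcal M_{\boldsymbol\lambda}(s)$, uniformly for $s\in\Sigma$ and $\boldsymbol\lambda\in\Lambda$.*

*Proof.* By compactness, it suffices to consider sequences $h\to0$ and $\boldsymbol\lambda^h\to\boldsymbol\lambda$. We apply Lemma 4.2 with
$$r(K)=\sum_k\lambda_k\beta_k^2\quad\text{if }K\in\sum_k\beta_kt_k+X_0,\qquad r(K)=\infty\quad\text{otherwise}.$$
The coefficients $\beta_k$ are unique because the $Qt_k$ are orthonormal.

Suppose that $K^h\rightharpoonup K$ with $r_h(K^h)$ bounded. The tubes are disjoint, so $\nabla\times K^h=\sum J_k^h$ with $J_k^h\in\mathcal J(W_k(a_k))$. Put $\beta_k^h=I(J_k^h)/h^2$. By the choice of the radii,
$$r_h(K^h)\ge\sum_k\lambda_k^h(\beta_k^h)^2 .$$
Along a subsequence, $\beta_k^h\to\beta_k$. Then (9) and Lemma 4.4(c) give $\nabla\times K=\sum\beta_k\nabla\times t_k$. This proves (a).

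For (b), let $j_k^h$ be the minimiser defining $R_k(a_k)$. It is bounded in $L^2$, and $j_k^h\rightharpoonup\nabla\times t_k$ by the same two results. The Biot–Savart operator $S$ is compact from $\mathcal J(\overline\Omega)$ to $L^2(\mathbb R^3)^3$. Indeed, a weakly null sequence has Fourier transforms that tend to zero pointwise and boundedly, while the weight $|\xi|^{-2}$ is locally integrable and tends to zero at infinity. Hence, for $K\in\sum\beta_kt_k+X_0$,
$$K^h=K+\sum_k\beta_kS(j_k^h-\nabla\times t_k)\to K,\qquad r_h(K^h)=\sum_k\lambda_k^h\beta_k^2\to r(K).$$

It remains to evaluate (6). Minimising over $X_0$ first and using Lemma 4.3, we obtain
$$c\cdot\mathcal Tc+\min_\beta\sum_k\left(2\beta_k\,v_k\cdot c+\Big(1+\frac{\lambda_k}{s}\Big)\beta_k^2\right)=c\cdot\mathcal M_{\boldsymbol\lambda}(s)c . \qquad ∎$$

### 4.4 Passage to a Homogeneous Object

The wired core contains a permeable insulator between the wires. We replace it by metal that is divided too finely to carry currents.

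**Lemma 4.7.** *Let $W\subset\Omega$ be a finite union of disjoint smooth solid tori. There are drilled blocks $D_j\supset W$ with $|\Omega\setminus D_j|\to0$ such that every weak $L^2$ limit of fields $J_j\in\mathcal J(D_j)$ belongs to $\mathcal J(W)$.*

*Proof.* Put $\delta=1/j$, $j\ge2$. Take the closed cubes of the lattice $\delta\mathbb Z^3$ that lie in $\Omega\setminus W$, and shrink each about its centre $x_q$ by the factor $1-\delta$, to a cube $q$. Let $Z$ be the union of $W$ and these cubes. Then $|\Omega\setminus Z|\to0$, and $\Omega\setminus Z$ is open and connected.

By Vitali's covering theorem, finitely many disjoint closed balls in $\Omega\setminus Z$ cover it up to a set of measure $\delta^4$. Join each ball to $\partial\Omega$ by a smooth arc that avoids $Z$, the other balls and the other arcs. Remove from $\overline\Omega$ a thin smooth neighbourhood of each ball together with its arc. Each removal makes a blind hole and leaves the diffeomorphism type unchanged. We obtain a drilled block $D_j\supset Z$ with $|D_j\setminus Z|\le\delta^4$.

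Let $\psi\in C_c^\infty(\mathbb R^3\setminus W)^3$. Take cut-offs $\chi_q$ that equal $1$ on $q$, are supported inside the unshrunk cube, and satisfy $|\nabla\chi_q|\le C\delta^{-2}$. Put
$$\Phi(x)=\sum_q\chi_q(x)\,\psi(x_q)\cdot(x-x_q).$$
Then $\psi-\nabla\Phi$ vanishes on $W$, is $O(\delta)$ on the cubes $q$, and is $O(\delta^{-1})$ elsewhere. Its norm in $L^2(D_j)$ is therefore $O(\delta)$, and
$$\int J_j\cdot\psi=\int J_j\cdot(\psi-\nabla\Phi)=O(\delta)\|J_j\|\to0 .$$
Thus the limit vanishes outside $W$. It is divergence-free because each $J_j$ is. ∎

**Theorem 4.8.** *Let $\sum_kv_kv_k^T<\mathcal B$, and let $\Lambda\subset(0,\infty)^m$ be a compact box. There is $\sigma_0$ such that, for all $\sigma_*\ge\sigma_0$, $\Sigma$ and $\varepsilon>0$, there are drilled blocks $D(\boldsymbol\lambda)$, $\boldsymbol\lambda\in\Lambda$, with*
$$|\Omega\setminus D(\boldsymbol\lambda)|<\varepsilon,\qquad\sup_{s\in\Sigma}|\mathcal M[D(\boldsymbol\lambda)](s)-\mathcal M_{\boldsymbol\lambda}(s)|<\varepsilon,$$
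*and with $\mathcal M[D(\boldsymbol\lambda)](s)$ continuous in $\boldsymbol\lambda$. The same $\sigma_0$ serves if the $v_k$ are multiplied by a common factor in $(0,1]$.*

*Proof.* Take $\sigma_0$ from (11). Its uniformity follows from Lemmas 4.3 and 4.4. Fix $h$ so that the error in Lemma 4.6 is below $\varepsilon/2$, and fix $\boldsymbol\lambda^0\in\Lambda$.

Radial deformations inside the tubes of radius $\eta h$ give diffeomorphisms $\Psi_{\boldsymbol\lambda}$ of $\mathbb R^3$ that equal the identity outside these tubes and take $W^h(\boldsymbol\lambda^0)$ onto $W^h(\boldsymbol\lambda)$. They can be chosen continuous in $\boldsymbol\lambda$ in the $C^1$ topology. Apply Lemma 4.7 to $W^h(\boldsymbol\lambda^0)$ and put $D_j(\boldsymbol\lambda)=\Psi_{\boldsymbol\lambda}(D_j)$. Then $|\Omega\setminus D_j(\boldsymbol\lambda)|\to0$ uniformly on $\Lambda$.

We claim that, if $\boldsymbol\lambda^j\to\boldsymbol\lambda$, then $\mathcal M[D_j(\boldsymbol\lambda^j)]$ converges on $\Sigma$ to the response of the wired core with parameter $\boldsymbol\lambda$. The permeabilities converge in measure, so we only need conditions (a) and (b) of Lemma 4.2.

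For (a), suppose $K_j\rightharpoonup K$ with $r_j(K_j)$ bounded. Pull the currents $\nabla\times K_j$ back by $\Psi_{\boldsymbol\lambda^j}$ as two-forms. They then lie in $\mathcal J(D_j)$, and Lemma 4.7 shows that $\nabla\times K\in\mathcal J(W^h(\boldsymbol\lambda))$. Weak lower semicontinuity of the norm gives (a).

For (b), pull $K$ back as a one-form by $\Psi_{\boldsymbol\lambda}\circ\Psi_{\boldsymbol\lambda^j}^{-1}$, which tends to the identity in $C^1$. The resulting fields and their curls converge in $L^2$, and the curls are supported in $W^h(\boldsymbol\lambda^j)\subset D_j(\boldsymbol\lambda^j)$. This proves the claim.

By the claim and the compactness of $\Lambda$, the required estimate holds on all of $\Lambda$ for large $j$. For fixed $j$, the same transport argument, with $D_j$ in place of $W^h(\boldsymbol\lambda^0)$, gives continuity in $\boldsymbol\lambda$. ∎

## 5 Results for the Proof of Theorem 3.2

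Lemma 5.1 and the first half of Lemma 5.2 are classical Nevanlinna–Pick arguments (see [10] for the scalar theory). We include them in the form needed here.

**Lemma 5.1.** *Data taken from a function (4) satisfy $\Pi_1\ge0$ and $\Pi_2\ge0$.*

*Proof.* We have $G_p=\int(s_p+\lambda)^{-1}\mathrm d\rho$. For $c_0\in\mathbb C^n$ and $c=(c_p)_p$ with $c_p\in\mathbb C^n$, put $y(\lambda)=\sum_pc_p/(s_p+\lambda)$. Partial fractions give
$$c^*\Pi_1c=\int\lambda\,y^*\,\mathrm d\rho\,y, \tag{12}$$
$$\begin{pmatrix}c_0\\c\end{pmatrix}^{\!*}\Pi_2\begin{pmatrix}c_0\\c\end{pmatrix}=\int(c_0+y)^*\,\mathrm d\rho\,(c_0+y)+c_0^*\big(\mathcal B-\rho([0,\infty))\big)c_0. \tag{13}$$
Both are non-negative. ∎

**Lemma 5.2.** *If $\Pi_1>0$ and $\Pi_2>0$, there are $v_k$ and $\boldsymbol\lambda^0$ as in (5) such that $\mathcal M_{\boldsymbol\lambda^0}(s_p)=\mathcal M_p$ for all $p$, and $\boldsymbol\lambda\mapsto(\mathcal M_{\boldsymbol\lambda}(s_p))_p$ is a submersion at $\boldsymbol\lambda^0$.*

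*Proof.* Give $\mathbb C^{nN_\omega}$ the inner product with matrix $\Pi_0$, and denote adjoints by $\dagger$. The operator $L=\Pi_0^{-1}\Pi_1$ is self-adjoint and positive definite. Let $b=\Pi_0^{-1}[\overline G_p]_p$, a map from $\mathbb C^n$ into this space, and let $\iota_q$ be the inclusion of the $q$th block.

The $(p,q)$ block of $s_q\Pi_0+\Pi_1$ is $\overline G_p$, so $(s_q+L)\iota_q=b$. Since $b^\dagger\iota_q=G_q$, we obtain
$$G_q=b^\dagger(s_q+L)^{-1}b .$$
The Schur complement of $\Pi_0$ in $\Pi_2$ shows that $b^\dagger b<\mathcal B$. Diagonalising $L$ gives
$$G_q=\sum_k\frac{w_kw_k^*}{s_q+\lambda_k},\qquad \lambda_k>0,\qquad\sum_kw_kw_k^*<\mathcal B .$$
Both $G_q$ and $\mathcal B$ are symmetric, so we may average with the transpose. This replaces $w_kw_k^*$ by $\operatorname{Re}w_k\operatorname{Re}w_k^T+\operatorname{Im}w_k\operatorname{Im}w_k^T$ and gives an interpolant of the form (5).

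To obtain a submersion, consider the vectors $d(\lambda)=(s_p(s_p+\lambda)^{-2})_p$, $\lambda>0$. They span $\mathbb C^{N_\omega}$ over $\mathbb R$. Otherwise $\sum_p\operatorname{Re}\big(z_ps_p(s_p+\lambda)^{-2}\big)$ would vanish identically for some $z\ne0$, which is impossible because the poles $-s_p,-\bar s_p$ are distinct.

Choose $\kappa_l>0$ such that the $d(\kappa_l)$ form a real basis, and $u_i\in\mathbb R^n$ such that the $u_iu_i^T$ form a basis of the real symmetric matrices. For small $\tau>0$, the strict inequalities persist when $\mathcal M_p$ and $\mathcal B$ are replaced by
$$\mathcal M_p+\tau\sum_{l,i}u_iu_i^T\frac{s_p}{s_p+\kappa_l},\qquad\mathcal B-\tau\sum_{l,i}u_iu_i^T .$$
Interpolate the modified data as above. Then adjoin the vectors $\sqrt\tau\,u_i$ with parameters $\kappa_l$, one for each pair $(l,i)$. The result interpolates the original data and satisfies (5). Its derivatives with respect to the adjoined parameters are $\tau\,d(\kappa_l)\otimes u_iu_i^T$, and these span the space of data. ∎

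**Lemma 5.3.** *The data of an object as in Corollary 3.3 satisfy $\Pi_1>0$ and $\Pi_2>0$.*

*Proof.* Suppose that $c^*\Pi_1c=0$. Let $K^p$ solve (1) at $s_p$ with background field $g_{c_p}$, and put $J^p=\nabla\times K^p$. By (12) and the spectral representation in Lemma 4.1, $\sum_pK^p/s_p$ lies in the kernel of $\mathcal A$. Thus $\sum_pJ^p/s_p=0$.

In each part, $\Delta J^p=s_p\sigma\mu J^p$. These eigenvalues are distinct, so every $J^p$ vanishes. Since $\nabla\times J^p=-s_p\sigma\mu(K^p+g_{c_p})$, the total field vanishes in every part.

Testing (1) with gradients gives
$$\nabla\cdot K^p=-\nabla\cdot\big((\mu-1)(K^p+g_{c_p})\big)=0 .$$
Hence $K^p$ is curl-free and divergence-free in $\mathbb R^3$, and so is zero. Then $g_{c_p}$ vanishes in the object, and by analyticity in $\Omega$. Therefore $c_p=0$, which proves $\Pi_1>0$.

Next, $\mathcal B-\rho([0,\infty))=\mathcal M^\infty+\mathcal P$. Suppose that this form vanishes at $c_0\in\mathbb R^n$. Then the second minimiser $K$ in (7) also minimises $\|K+g_{c_0}\|$ over $X_\Omega$. It follows that $K=-g_{c_0}$ in $\Omega$ and that $\nabla\cdot K=0$ in $\mathbb R^3$.

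The curl of $K$ is supported in the closure of the object, which lies in $\Omega$, where $g_{c_0}$ is curl-free. Hence $K=0$, and so $c_0=0$. Thus $\mathcal M^\infty+\mathcal P>0$.

If (13) vanishes, we now have $c_0=0$ and $\int y^*\mathrm d\rho\,y=0$. Then (12) vanishes, and so $c=0$. ∎

## 6 Results for the Proof of Theorem 3.5

Take domains $\Omega_0\Subset\Omega_1\Subset\Omega$ bounded by surfaces parallel and close to $\partial\Omega$, with the given object inside $\Omega_0$. The inner layer $\overline\Omega_1\setminus\Omega_0$ will be solid metal. The outer layer $O=\Omega\setminus\overline\Omega_1$ will contain the wires.

Let $\|\cdot\|_{**}$ be the norm $\|\cdot\|_*$ with the integral restricted to $\mathbb R^3\setminus\Omega_1$, and define
$$c\cdot\mathcal T'c=\min_{K\in X_0}\|K+g_c\|_{**}^2-\|g_c\|^2 .$$
As in Section 2, the restrictions of the fields in $X_0$ are exactly the curl-free $L^2$ fields outside $\overline\Omega_1$.

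**Lemma 6.1.** *If $\mathcal M\in\mathcal S(\Omega,\mu_1)$ and $\mu_*$ is sufficiently large, then $\mathcal M$ is within $\varepsilon$ on $\Sigma$ of a function*
$$\mathcal T'-\sum_kv_kv_k^T\frac{s}{s+\lambda_k},\qquad\lambda_k>0,\qquad\sum_kv_kv_k^T<\mathcal T'+\mathcal P. \tag{14}$$

*Proof.* Let $\mathcal T_1$ be the matrix $\mathcal T$ for $\mu_1$. The matrix $\mathcal T'$ increases with $\mu_*$. It is bounded, because $K\in X_0$ can be chosen equal to $-g_c$ in $\Omega$.

As $\mu_*\to\infty$, a subsequence of the optimal fields $K+g_c$ converges weakly to a field that vanishes in $O$. Extended by zero to $\Omega_1$, this field lies in $g_c+X_0$, so it is admissible in the definition of $\mathcal T_1$. Hence $\lim\mathcal T'\ge\mathcal T_1$.

Consequently, for any $\tau\in(0,1)$, we have $\mathcal T'\ge\mathcal T_\tau:=(1-\tau)\mathcal T_1-\tau\mathcal P$ once $\mu_*$ is large. The function $(1-\tau)\mathcal M-\tau\mathcal P$ then has the form (4), with $\mathcal T'$ in place of $\mathcal T$ and with the measure $(\mathcal T'-\mathcal T_\tau)\delta_0+(1-\tau)\rho$. The mass of this measure is at most $\mathcal T'+\mathcal P$, and $\mathcal T'+\mathcal P>0$. Take $\tau$ small and discretise as in the proof of Theorem 3.1. ∎

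**Lemma 6.2.** *Every function (14) is the uniform limit on $\Sigma$ of responses of the given object surrounded by homogeneous coats in $\overline\Omega\setminus\Omega_0$.*

*Proof.* The proof of Lemma 4.3 applies with the norm $\|\cdot\|_{**}$, with $O$ in place of $\Omega$ and with $\mathcal T'+\mathcal P$ in place of $\mathcal B$. It gives fields $t_k\in C_c^\infty(O)^3$. Build the wires in $O$, give the inner layer conductivity $\sigma_*$, and give all of $\Omega\setminus\Omega_0$ permeability $\mu_*$.

The wires are separated from $\overline\Omega_1$, so the currents split as in Lemma 4.6. As $h\to0$ with $\sigma_*$ fixed, that proof gives the limit (6) with
$$r(K)=\int_{\Omega_1\cap\{\sigma>0\}}\sigma^{-1}|J_0|^2+\sum_k\lambda_k\beta_k^2,\qquad\nabla\times K=J_0+\sum_k\beta_k\nabla\times t_k,$$
where $J_0\in\mathcal J(\overline\Omega_1)$ vanishes wherever $\sigma=0$.

Let $s>0$. Discarding all integrals over $\Omega_1$ bounds this limit from below by (14), by the calculation at the end of Lemma 4.6.

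For an upper bound, let $H\in g_c+\sum\beta_kt_k+X_0$ be optimal for (14). Take a smooth $\zeta$, $0\le\zeta\le1$, that equals $1$ outside $\Omega_1$ and vanishes in $\Omega_1$ except in a thin collar of $\partial\Omega_1$. The field $K=\zeta H-g_c$ is admissible, with $J_0=\nabla\zeta\times H$. Its magnetic energy in $\Omega_1$ tends to zero with the width of the collar. For a fixed collar, $\sigma_*^{-1}\|J_0\|^2\to0$ as $\sigma_*\to\infty$. Hence these limiting responses converge to (14) as $\sigma_*\to\infty$, first for $s>0$ and then on $\Sigma$ by Vitali's theorem.

Finally, fix $\sigma_*$ and $h$, and carry out the drilling of Lemma 4.7 in $O$, with holes opening on $\partial\Omega$. Its proof shows that weak limits of currents vanish outside $\overline\Omega_1$ and the wires. This gives (a) of Lemma 4.2, and (b) holds with constant sequences. The permeable insulator in $O$ can therefore be replaced by drilled metal with an arbitrarily small error. ∎

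## 7 Examples

In this section the background fields are uniform, so that $\mathcal M$ is the rank 2 MPT.

### 7.1 The Size of an Object from One Measurement

For a ball of radius $R$,
$$\mathcal P=2\pi R^3I,\qquad\mathcal T=4\pi R^3\frac{\mu_*-1}{\mu_*+2}I .$$
At a single frequency, taking the Schur complement of $\mathcal B$ in $\Pi_2$ reduces the conditions of Theorem 3.2 to the matrix half-disc
$$\operatorname{Im}\mathcal M\ge0,\qquad\left\|\mathcal M-\tfrac12(\mathcal T-\mathcal P)\right\|\le\tfrac12\|\mathcal T+\mathcal P\|,$$
where the norm is the operator norm. For non-magnetic objects, the second condition reads $\mathcal M^*\mathcal M+2\pi R^3\operatorname{Re}\mathcal M\le0$.

Suppose that a measurement has $\operatorname{Im}\mathcal M>0$ and $\operatorname{Re}\mathcal M<0$. The infimum $R$ of the radii of balls that contain a non-magnetic object producing it is then given exactly by
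$$R^3=\frac1{2\pi}\lambda_{\max}\left((-\operatorname{Re}\mathcal M)^{-1}\mathcal M^*\mathcal M\right).$$

### 7.2 Maxima of the Signature and the Number of Materials

Take $\rho=\sum_{k=1}^NI\,\delta_{\lambda_k}$ with $\lambda_k=100^k$ in Theorem 3.4(i). Then
$$\operatorname{Im}\mathcal M(-\mathrm i\omega)=\sum_{k=1}^N\frac{\omega\lambda_k}{\omega^2+\lambda_k^2}\,I .$$
The sum is at least $1/2$ at each $\omega=\lambda_k$, and is below $1/4$ at $\omega=10\cdot100^k$, $k=0,\dots,N$. An approximation to within $1/10$ is therefore a homogeneous, simply connected object, made of any prescribed non-magnetic metal, for which every eigenvalue of $\operatorname{Im}\mathcal M$ has at least $N$ local maxima.

Conversely, take any object made of $N$ different metals and a band containing $\omega=\lambda$ in its interior. Apply Theorem 3.5 with the target $-\kappa\operatorname{diag}(1,2,3)\,s/(s+\lambda)$, where $\kappa>0$ is small and $\Sigma$ is a complex neighbourhood of the band. The imaginary part of the target has simple eigenvalues, each with a single critical point, which is a non-degenerate maximum. Uniform approximation on $\Sigma$ implies $C^2$ approximation on the band. For the coated object, each eigenvalue therefore has exactly one local maximum in the band.

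Thus the number of maxima observed in a band bounds the number of materials neither from above nor from below. The rule proposed in [15] may remain useful within a restricted dictionary, but it then rests on the assumed geometry of the objects in that dictionary.
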